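\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}

\title{Log canonical pairs with infinitely many minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge3$ we construct a log smooth projective pair of log general type with infinitely many pairwise non-homeomorphic minimal models. The models are $\Q$-factorial, terminal and isomorphic in codimension one. Thus the conjecture of Kawamata and Matsuki on the finiteness of minimal models up to isomorphism does not extend to log canonical pairs. We also construct smoothable, canonically polarised, Gorenstein log canonical varieties with infinitely many pairwise non-homeomorphic small $\Q$-factorialisations.
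\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$.

\textbf{The number of minimal models.}
A conjecture of Kawamata and Matsuki predicts that a projective variety has finitely many minimal models up to isomorphism \cite[Conjecture 12.3.6]{Mat}. See \cite[Appendix]{Ser} for a recent discussion that includes pairs. Finiteness was proved for threefolds of general type in \cite{KMat}, and for Kawamata log terminal (klt) pairs of log general type by Birkar, Cascini, Hacon and McKernan \cite{BCHM}. For such pairs, Martinelli, Schreieder and Tasin \cite{MST} proved boundedness of minimal models with given volume, and Han, Qi and Zhuang \cite{HQZ} bounded the Cartier indices along every minimal model program. Recent finiteness results cover klt pairs with big boundary \cite{Has} and log canonical (lc) pairs whose boundary contains an ample divisor \cite{TF}.

This leaves the question whether an arbitrary lc pair of log general type has finitely many minimal models up to isomorphism. One must forbid the extraction of divisors, since otherwise strata of the boundary can be blown up indefinitely. The lc counterexamples to the cone conjecture in \cite{Tot} do not decide the question, because they are surfaces, where the minimal model is unique. In the examples of X.~Li and Z.~Li \cite{LL} with infinitely many log canonical models, the boundary varies.

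We show that the answer is negative in every dimension $n\ge3$, even if one forgets the boundary and the complex structure.

\begin{thm}\label{t-main}
Let $n\ge 3$. There are a smooth projective $n$-fold $Y$ and a reduced simple normal crossing divisor $B$, with $K_Y+B$ nef and big, such that $(Y,B)$ has infinitely many minimal models $(Y_j,B_j)$ with the following properties:

$\bullet$ $Y_j$ is terminal, and $Y\bir Y_j$ is an isomorphism in codimension one;

$\bullet$ the varieties $Y_j$ are pairwise non-homeomorphic in the classical topology.

If $n\ge4$, we can also arrange that every $Y_j$ is Gorenstein and that $B_j$ is a smooth divisor contained in the smooth locus of $Y_j$.
\end{thm}

\begin{cor}\label{c-main}
The minimal models of a single log smooth pair of log general type need not form a bounded family. Already in dimension three, the Cartier indices of their canonical divisors can be unbounded.
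\end{cor}

\textbf{Small $\Q$-factorialisations.}
A klt variety has finitely many small $\Q$-factorialisations by \cite{BCHM}. Our second result shows that this fails, even up to homeomorphism, for stable limits of canonically polarised manifolds. No boundary is involved here.

\begin{thm}\label{t-small}
Let $n\ge3$. There is a smoothable normal projective $n$-fold $X$, with Gorenstein lc singularities and $K_X$ ample, which has infinitely many pairwise non-homeomorphic small $\Q$-factorialisations. For $n=3$ one can take
$$
X=\{q(x_0,\dots,x_3)=0,\ \ u^2=G(x_0,\dots,x_4)\}\subset\PP(1,1,1,1,1,2).
$$
Here $q$ defines a very general quartic surface containing two skew lines, and $G$ is a general quartic.
\end{thm}

The construction is elementary. We make a Calabi--Yau pair with infinitely many contractible curves into a boundary component that is contracted by the log canonical map. Each of these curves can then be flopped in the ambient pair. Locally the flop is one of the toric modifications studied by Francia \cite{Fra} and Reid \cite{Reid}. It creates a quotient singularity whose order is the degree of the curve, and this singularity distinguishes the models.

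The coefficient one is essential, and our results say nothing about the Kawamata--Matsuki conjecture for klt pairs.

\section{Preliminaries}

We follow \cite{KM} for singularities of pairs, and write $a(E,Y,B)$ for the log discrepancy.

\medskip
\textbf{Minimal models.}
A \emph{minimal model} of a projective lc pair $(Y,B)$ is a projective $\Q$-factorial dlt pair $(Y',B')$ with a birational map $\phi\colon Y\bir Y'$ such that

$\bullet$ $\phi^{-1}$ contracts no divisor, and $B'=\phi_*B$;

$\bullet$ $K_{Y'}+B'$ is nef;

$\bullet$ $a(E,Y,B)<a(E,Y',B')$ for every prime divisor $E$ contracted by $\phi$.

A \emph{small $\Q$-factorialisation} of a normal variety $X$ is a projective birational morphism $X'\to X$ which contracts no divisor, with $X'$ normal and $\Q$-factorial.

Invertibility of a coherent sheaf can be tested on analytic local rings. In particular, a variety with analytically only quotient singularities is $\Q$-factorial.

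\medskip
\textbf{Local torsion.}
For a projective variety $V$, let $t(V)$ be the largest order of a torsion element in the groups
$$
H_i(V,V\setminus\{p\};\Z),\qquad p\in V,\quad i\ge0 .
$$
This number is finite, because $V$ has a finite triangulation. It depends only on the homeomorphism type of $V$.

\begin{lem}\label{l-torsion}
(1) If $M$ is a smooth projective variety, then $t(V\times M)=t(V)$.

(2) Suppose that $V$ has a point $p$ of analytic type $\frac1k(1,1,-a_1,\dots,-a_r)$ with all $a_i\in\{1,2\}$. Then $t(V)\ge k/2$.
\end{lem}

\begin{proof}
Taking the product with a manifold only shifts the local homology groups, which gives (1).

For (2), put $\Sigma=S^{2r+3}/\mu_k$. Then $H_2(V,V\setminus\{p\};\Z)=H_1(\Sigma;\Z)$. By Armstrong's theorem \cite{Arm}, $\pi_1(\Sigma)$ is the quotient of $\mu_k$ by the subgroup generated by the elements with a fixed point on the sphere. That subgroup lies in $\{\pm1\}$. Hence $H_1(\Sigma;\Z)$ is cyclic of order $k$ or $k/2$.
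\end{proof}

\textbf{Standard configurations.}
Let $S$ be a smooth projective surface or threefold. A \emph{standard configuration} on $S$ is a non-empty finite set $\mathcal C$ of disjoint smooth rational curves such that

$\bullet$ each $C\in\mathcal C$ has normal bundle $\OO(-1)$, $\OO(-2)$ or $\OO(-1)^{\oplus2}$;

$\bullet$ the union of the curves is the exceptional locus of a birational morphism $g\colon S\to\overline S$ onto a normal projective variety.

We call $C$ a \emph{standard curve} if $\{C\}$ is a standard configuration. On a surface, the second condition follows from the first by the contraction theorems of Castelnuovo and Artin \cite{Art}.

We use a theorem of Grauert \cite[\S4]{Gra}. Let $C$ be a compact submanifold with negative normal bundle $N$, and suppose that
$$
H^1(C,T_C\otimes \mathrm{Sym}^mN^\vee)=H^1(C,N\otimes \mathrm{Sym}^{m+1}N^\vee)=0\qquad(m\ge1).
$$
Then a neighbourhood of $C$ is biholomorphic to a neighbourhood of the zero section of $N$. The vanishing holds for each of the three normal bundles above.

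These curves are rigid, so they are isolated points of the Hilbert scheme. Hence only finitely many of them have a given degree with respect to an ample divisor.

\medskip
\textbf{Semi-ampleness and vanishing.}
The next two results are used in Section \ref{s-small}.

\begin{thm}[Zariski--Fujita, see {\cite[Remark 2.1.32]{Laz}}]\label{t-ZF}
A Cartier divisor on a projective variety is semi-ample if the base locus of its complete linear system is finite.
\end{thm}

\begin{thm}[Kawamata--Viehweg, see {\cite[Theorem 1-2-5, Remark 1-2-6]{KMM}}]\label{t-KV}
Let $\psi\colon W\to V$ be a projective birational morphism, with $W$ klt and $\Q$-factorial. Let $D$ be an integral Weil divisor such that $D-K_W$ is $\psi$-nef. Then $R^i\psi_*\OO_W(D)=0$ for all $i>0$.
\end{thm}

\section{Small modifications over a cone}\label{s-cone}

Setup $(\ast)$: Let $S$ be a smooth projective variety of dimension $r+1$, where $r\in\{1,2\}$, and let $L$ be a very ample divisor on $S$. Let
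$$
\pi\colon Y=\PP_S(\OO_S\oplus\OO_S(L))\longrightarrow S
$$
be the projective bundle. It has disjoint sections $S_0$ and $S_\infty$, with normal bundles $\OO_S(-L)$ and $\OO_S(L)$. We have
\begin{equation}\label{eq-K}
K_Y\sim-S_0-S_\infty+\pi^*K_S .
\end{equation}
The divisor $S_\infty$ is base point free. It defines a birational morphism $f\colon Y\to Z$ onto the normal projective cone over $S$. This morphism contracts $S_0$ to the vertex $v$ and is an isomorphism elsewhere. Write $S_\infty=f^*A$, where $A$ is an ample Cartier divisor. For a curve $C\subset S$, let $C_0$ be its copy in $S_0$.

\medskip
\textbf{The local model.}
Let $a_1,\dots,a_r,k$ be positive integers. Grade the ring
$$
R=\C[x_1,x_2,y_1,\dots,y_r,w]
$$
by the weights $(1,1,-a_1,\dots,-a_r,-k)$, and put
$$
U=\{x\ne0\}/\C^*=\Proj\bigoplus_{m\ge0}R_m,
$$
$$
U^+=\{(y,w)\ne0\}/\C^*=\Proj\bigoplus_{m\ge0}R_{-m}.
$$
Then $U$ is the total space of $\bigoplus_i\OO(-a_i)\oplus\OO(-k)$ over $\PP^1$.

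Both varieties map to $\Spec R_0$, isomorphically away from the origin. The fibre of $U$ over the origin is the zero section, of codimension $r+1$. The fibre of $U^+$ is $\{x=0\}=\PP(a_1,\dots,a_r,k)$, of codimension two.

The charts $\{y_i\neq0\}$ and $\{w\ne0\}$ cover $U^+$. The first is a quotient of $\C^{r+2}$ by $\mu_{a_i}$, and the second is
\begin{equation}\label{eq-chart}
\tfrac1k(1,1,-a_1,\dots,-a_r).
\end{equation}

\begin{prop}\label{p-flop}
In Setup $(\ast)$, let $\mathcal C$ be a standard configuration on $S$. There are a normal projective variety $Y^+$, a birational morphism $f^+\colon Y^+\to Z$, and disjoint closed subsets $\Gamma_C\subset Y^+$, for $C\in\mathcal C$, with the following properties.

(1) The induced map $\phi\colon Y\bir Y^+$ restricts to an isomorphism
$$
Y\setminus\bigcup_C C_0\ \cong\ Y^+\setminus\bigcup_C\Gamma_C ,
$$
and each $\Gamma_C$ lies over $v$.

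(2) Let $C\in\mathcal C$ have normal bundle $\bigoplus_i\OO(-a_i)$, and put $k=L\cdot C$. Analytically near $C_0$ and $\Gamma_C$, the map $\phi$ is $U\bir U^+$. Under this identification
$$
\Gamma_C=\{x=0\},\qquad S_0=\{w=0\},\qquad \pi^{-1}(C)=\{y=0\}.
$$

In particular, $\phi$ is an isomorphism in codimension one, and $Y^+$ has only cyclic quotient singularities.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $g\colon S\to\overline S$ be the contraction of $\mathcal C$, and let $\overline L$ be ample on $\overline S$. The divisor $S_\infty+\pi^*g^*\overline L$ is a sum of two semi-ample divisors. It has degree zero on a curve exactly when the curve lies in $S_0$ and is contracted by $g$. So it defines a birational morphism $h\colon Y\to\overline Y$ onto a normal projective variety, with exceptional locus $\bigcup C_0$. The morphism $f$ factors through $h$.

\emph{Step 2.} Fix $C\in\mathcal C$. By Grauert's theorem, $C$ has a neighbourhood $V\subset S$ biholomorphic to a standard tube around the zero section of $\bigoplus\OO(-a_i)$. This tube retracts onto $C$. It is also the resolution of a Stein neighbourhood of a smooth point or an ordinary double point, so $H^1(V,\OO_V)=0$. By the exponential sequence, a line bundle on $V$ is determined by its degree on $C$. Hence $\OO_V(L)$ is the pull-back of $\OO_{\PP^1}(k)$.

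Now $Y\setminus S_\infty$ is the total space of $\OO_S(-L)$. Therefore a neighbourhood of $C_0$ in $Y$ is biholomorphic to a neighbourhood of the zero section in $U$, with $S_0=\{w=0\}$ and $\pi^{-1}(C)=\{y=0\}$. The contraction of $C_0$ to a normal point is unique. So the analytic germ of $\overline Y$ at $h(C_0)$ is the germ of $\Spec R_0$ at the origin.

\emph{Step 3.} Consider the sheaf of algebras
$$
\mathcal R=\bigoplus_{m\ge0}h_*\OO_Y(mS_0).
$$
Away from the points $h(C_0)$ it is the symmetric algebra of a line bundle. Proper push-forward commutes with analytification. So at $h(C_0)$, after base change to the analytic local ring, $\mathcal R$ agrees with the finitely generated algebra $\bigoplus_{m\ge0}R_{-mk}$. By faithful flatness, $\mathcal R$ is finitely generated.

Put $Y^+=\Proj_{\overline Y}\mathcal R$, and let $\Gamma_C$ be its fibre over $h(C_0)$. Then $Y^+$ is projective. It equals $\overline Y$ away from the points $h(C_0)$, and near $\Gamma_C$ it is analytically $U^+$. All the assertions follow.
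\end{proof}

We write $p_C\in\Gamma_C$ for the origin of the chart \eqref{eq-chart}.

\section{Infinitely many minimal models}\label{s-models}

\begin{prop}\label{p-model}
In Setup $(\ast)$, let $F$ be a smooth divisor on $S$, possibly zero, with $K_S+F\sim0$. Let $H\in|2S_\infty|$ be general, and put
$$
B=S_0+H+\pi^*F .
$$
Then $(Y,B)$ is log smooth and $K_Y+B$ is nef and big.

Let $C\not\subset F$ be a standard curve, and let $\phi\colon Y\bir Y_C$ be the map given by Proposition \ref{p-flop} for $\{C\}$. Then $(Y_C,B_C:=\phi_*B)$ is a minimal model of $(Y,B)$, and $t(Y_C)\ge\frac12\,L\cdot C$.
\end{prop}

\begin{proof}
The system $|2S_\infty|$ is base point free and trivial on $S_0$. So $H$ is disjoint from $S_0$, and $B$ has simple normal crossings by Bertini's theorem. By \eqref{eq-K},
$$
K_Y+B\sim S_\infty=f^*A ,
$$
which is nef and big.

Since $\phi$ is an isomorphism in codimension one over $Z$, the same rational function gives $K_{Y_C}+B_C\sim(f^+)^*A$. Hence $K_{Y_C}+B_C$ is Cartier and nef, and the two log canonical divisors have the same pull-back to a common resolution. Thus
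$$
a(E,Y,B)=a(E,Y_C,B_C)
$$
for every divisor $E$ over $Y$.

The pair $(Y_C,B_C)$ is log smooth outside $\Gamma_C$. If the centre of $E$ on $Y_C$ lies in $\Gamma_C$, then its centre on $Y$ lies in $C_0$. The lc centres of $(Y,B)$ contained in $S_0$ are $S_0$ itself and the components of $S_0\cap\pi^{-1}(F)$. None of them lies in $C_0$, because $C\not\subset F$. So $a(E,Y_C,B_C)>0$, and $(Y_C,B_C)$ is dlt.

The variety $Y_C$ has quotient singularities, so it is $\Q$-factorial. No divisor is contracted by $\phi$ or by $\phi^{-1}$. Therefore $(Y_C,B_C)$ is a minimal model. The bound on $t(Y_C)$ is Lemma \ref{l-torsion}(2), applied at $p_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
\textbf{Dimension three.} Let $S$ be the blow-up of $\PP^2$ at the nine base points of a general pencil of cubics. Let $F$ be a smooth fibre of the elliptic fibration $S\to\PP^1$, so that $K_S+F\sim0$. All fibres are irreducible, so the Mordell--Weil group has rank $8$. Hence there are infinitely many sections $C$. Each is a $(-1)$-curve not contained in $F$. By rigidity, the degrees $k=L\cdot C$ are unbounded.

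Apply Proposition \ref{p-model}. Here $r=1$ and $a_1=1$. So $Y_C$ is smooth except at $p_C$, which has type $\frac1k(1,1,-1)$. For $0<i<k$, the $i$-th element of $\mu_k$ has age $1+i/k>1$. Thus $Y_C$ is terminal by the Reid--Tai criterion.

Since $t(Y_C)\ge k/2$, we can choose a sequence of sections along which $t(Y_C)$ strictly increases. The corresponding varieties are pairwise non-homeomorphic.

\textbf{Dimension four.} Take two elliptic surfaces $R_1,R_2\to\PP^1$ as above, with singular fibres over disjoint subsets of $\PP^1$. Following Schoen \cite{Sch}, let
$$
S=R_1\times_{\PP^1}R_2 .
$$
This is a smooth anticanonical divisor in $R_1\times R_2$. So $K_S\sim0$, and we take $F=0$.

For sections $e_i\subset R_i$, put $C=e_1\times_{\PP^1}e_2$. Its normal bundle is
$$
N_{e_1/R_1}\oplus N_{e_2/R_2}=\OO(-1)^{\oplus2}.
$$
We check that $C$ is standard. Let $R_i\to\overline R_i$ be the contraction of $e_i$, and let $\gamma\subset S$ be a curve contracted by $S\to\overline R_1\times\overline R_2$. The image of $\gamma$ in each $R_i$ is a point or $e_i$. If one image is a point, then $\gamma$ is vertical over $\PP^1$. The other image is then a point too, which is absurd. So $\gamma=C$. Hence the Stein factorisation of $S\to\overline R_1\times\overline R_2$ is birational with exceptional locus $C$.

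There are infinitely many such curves, so again $k=L\cdot C$ is unbounded. Apply Proposition \ref{p-model}, now with $r=2$ and $a_1=a_2=1$. The variety $Y_C$ is smooth except at $p_C$, which has type $\frac1k(1,1,-1,-1)$. Every non-trivial element of $\mu_k$ has determinant one and age two. So $Y_C$ is Gorenstein and terminal.

Near $\Gamma_C$, the transform of $S_0$ is $\{w=0\}$. It misses $p_C$ and is a coordinate hyperplane in the smooth charts $\{y_i\ne0\}$. The divisor $H$ is not affected by $\phi$. Thus $B_C$ is smooth and lies in the smooth locus. We conclude as in dimension three.

\textbf{Higher dimensions.} Let $M$ be a product of $n-4$ curves of genus two, and take the four-dimensional example. Then $(Y\times M,B\times M)$ has nef and big log canonical divisor. The varieties $Y_C\times M$ have Gorenstein terminal quotient singularities, so they are $\Q$-factorial. The pairs $(Y_C\times M,B_C\times M)$ are minimal models of the required kind. By Lemma \ref{l-torsion}(1), the numbers $t(Y_C\times M)$ are unbounded.
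\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
A bounded family of projective varieties contains only finitely many homeomorphism types \cite[Corollaire 5.1]{Ver}. In the three-dimensional example, $K_{Y_C}$ has Cartier index $k$ at $p_C$, and $k$ is unbounded.
\end{proof}

\section{Small $\Q$-factorialisations}\label{s-small}

To remove the boundary, we flop curves out of $S_0$ until its Picard number is one, and then contract it. We need a surface on which this can be done in infinitely many ways.

\begin{lem}\label{l-K3}
Let $S\subset\PP^3$ be a very general quartic containing two skew lines. Then $S$ is a K3 surface of Picard number three. It contains infinitely many pairs of disjoint smooth rational curves.
\end{lem}

\begin{proof}
We refer to \cite{Huy} for the facts on K3 surfaces used here. The Fermat quartic contains two skew lines, so $S$ is smooth.

The quartics through two fixed skew lines $\ell_1,\ell_2$ form a $\PP^{24}$. The stabiliser of the two lines in $\mathrm{PGL}_4$ has dimension $7$. A smooth quartic contains finitely many lines, so our surfaces have at least $17$ moduli. Polarised K3 surfaces of Picard number at least four lie in countably many families of dimension at most $16$. Hence $\rho(S)\le3$.

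Let $L$ be the hyperplane class. The classes $L,\ell_1,\ell_2$ have Gram matrix
$$
\begin{pmatrix}4&1&1\\1&-2&0\\1&0&-2\end{pmatrix},
$$
of determinant $20$. So $\rho(S)=3$, and these classes span a sublattice of index $\iota\in\{1,2\}$ in $\NS(S)$.

Projection from $\ell_1$ is an elliptic fibration with fibre class $P=L-\ell_1$, and $\ell_2$ is a section. The lattice $\langle P,\ell_2\rangle$ is unimodular. Its orthogonal complement in $\NS(S)$ is therefore generated by a class of square $-20/\iota^2$. As $\NS(S)$ is even, $\iota=1$.

In particular, the complement contains no class of square $-2$. A reducible fibre would have a component disjoint from $\ell_2$, giving such a class. So all fibres are irreducible. By the Shioda--Tate formula, the Mordell--Weil group has rank one.

Let $\sigma$ be the automorphism of $S$ given by translation by a section of infinite order. The curves $\sigma^j(\ell_2)$, $j\in\Z$, are pairwise distinct. Hence the pairs $\{\sigma^j(\ell_1),\sigma^j(\ell_2)\}$ form an infinite set.
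\end{proof}

For the rest of the paper we apply Setup $(\ast)$ to this surface $S$ and its hyperplane class $L$. Thus $Z=\{q=0\}\subset\PP^4$, and $A$ is a hyperplane section. By \eqref{eq-K} and adjunction on $Z$,
\begin{equation}\label{eq-crepant}
K_Y+S_0=f^*K_Z\sim-f^*A .
\end{equation}
So $Z$ is Gorenstein and lc.

Let $\mathcal C=\{C_1,C_2\}$ be a pair of disjoint smooth rational curves on $S$. It is a standard configuration. Let $f^+\colon Y^+\to Z$ be given by Proposition \ref{p-flop}. Write $\Gamma_i=\Gamma_{C_i}$ and $p_i=p_{C_i}$, and let $S^+$ be the transform of $S_0$. Each $\Gamma_i$ is an irreducible curve, and
$$
(f^+)^{-1}(v)=S^+\cup\Gamma_1\cup\Gamma_2 .
$$
In the local model, $S^+=\{w=0\}$ is $\C^2/\{\pm1\}$, and $S_0\to S^+$ is its minimal resolution. Hence $S^+$ is the normal surface obtained from $S$ by contracting $C_1$ and $C_2$. It follows that

$\bullet$ $\rho(S^+)=1$ and $H^1(S^+,\OO_{S^+})=0$;

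$\bullet$ a numerically trivial line bundle on $S^+$ is trivial, because its pull-back to the K3 surface $S$ is trivial.

\begin{lem}\label{l-contract}
The morphism $f^+$ factors as $Y^+\to Z'\to Z$, where $Z'$ is normal and projective. The first morphism contracts $S^+$ to a point and is an isomorphism elsewhere. The second morphism is small.
\end{lem}

\begin{proof}
Let $D$ be the transform of $\pi^*(C_1+C_2)$ on $Y^+$. Near $\Gamma_i$ we have
$$
D=\{y=0\},\qquad S^+=\{w=0\},\qquad \Gamma_i=\{x=0\}.
$$
The coordinates $y$ and $w$ have no common zero on $U^+$. On $Y$, the divisor $\pi^*(C_1+C_2)$ meets $S_0$ only along the two flopped curves. Therefore
$$
D\cap S^+=\emptyset,\qquad D\cap\Gamma_i=\{p_i\}.
$$

Choose $d>0$ with $dD$ Cartier. Choose $m>0$ such that the sheaf $f^+_*\OO_{Y^+}(dD)\otimes\OO_Z(mA)$ is globally generated, and put
$$
N=dD+m(f^+)^*A .
$$
As $f^+$ is an isomorphism over $Z\setminus\{v\}$, the base locus of $|N|$ lies over $v$. It also lies in $D$, because $A$ is base point free. So it is contained in $\{p_1,p_2\}$, and $N$ is semi-ample by Theorem \ref{t-ZF}.

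Let $Y^+\to Z'$ be the contraction defined by $N+(f^+)^*A$. It contracts exactly those curves over $v$ on which $D$ has degree zero. Since $D\cdot\Gamma_i>0$, these are the curves in $S^+$. Thus $f^+$ factors through $Z'$. The fibre of $Z'\to Z$ over $v$ is the image of $\Gamma_1\cup\Gamma_2$, so $Z'\to Z$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-small}]
\emph{Step 1.} Let $X_3\to Z$ be the double cover $u^2=G$. Its branch divisor is smooth and avoids $v$. So $X_3$ has exactly two singular points, each analytically isomorphic to $v\in Z$. In particular $X_3$ is normal, Gorenstein and lc. Its canonical divisor is the pull-back of $K_Z+2A\sim A$, which is ample. Deforming $q$ to a general quartic in five variables smooths $X_3$.

Let $M$ be a product of $n-3$ curves of genus two, or a point if $n=3$. Then $X=X_3\times M$ is smoothable, Gorenstein and lc, with $K_X$ ample.

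For $\mathcal C$ as above, put
$$
W=(X_3\times_ZY^+)\times M,\qquad X_{\mathcal C}=(X_3\times_ZZ')\times M .
$$
The double cover is \'etale over $v$, while $Y^+$ and $Z'$ agree with $Z$ away from $v$. Hence $W$ and $X_{\mathcal C}$ are normal and projective, and $X_{\mathcal C}\to X$ is small. Moreover $W$ has quotient singularities, so it is klt and $\Q$-factorial.

The morphism $\psi\colon W\to X_{\mathcal C}$ has two disjoint exceptional divisors $E_1,E_2$. Each is isomorphic to $S^+\times M$ and is contracted onto $M$. Outside $E=E_1+E_2$, the morphism $\psi$ is an isomorphism. By \eqref{eq-crepant}, $K_W+E$ is numerically trivial over $X_{\mathcal C}$.

\emph{Step 2.} We claim that $R^1\psi_*\OO_W=0$. The divisor $-E-K_W$ is $\psi$-numerically trivial, so Theorem \ref{t-KV} gives $R^1\psi_*\OO_W(-E)=0$. Also $R^1\psi_*\OO_E=0$, because $H^1(S^+,\OO_{S^+})=0$. The claim follows from the exact sequence
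$$
0\longrightarrow\OO_W(-E)\longrightarrow\OO_W\longrightarrow\OO_E\longrightarrow0 .
$$

Let $x\in\psi(E)$. The exponential sequence and proper base change now give an injection
$$
\bigl(R^1\psi^{\mathrm{an}}_*\OO^*_{W^{\mathrm{an}}}\bigr)_x\ \hookrightarrow\ H^2(\psi^{-1}(x),\Z).
$$
A line bundle on $W$ which is numerically trivial on $\psi^{-1}(x)\cong S^+$ is trivial on this fibre. By the injection, it is trivial on an analytic neighbourhood of the fibre.

\emph{Step 3.} We show that $X_{\mathcal C}$ is $\Q$-factorial. Let $T$ be a Weil divisor on it, with strict transform $T_W$ on $W$.

A general hyperplane section of $S$ need not avoid $C_1\cup C_2$, so we take instead a general very ample curve $\gamma\subset S^+$. It avoids $\Gamma_1\cup\Gamma_2$, and may be regarded as a curve on $S$. Then $S^+\cdot\gamma=-L\cdot\gamma<0$.

Let $\gamma_i$ be a copy of $\gamma$ in a fibre of $E_i\to M$. There are $c_1,c_2\in\Q$ such that
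$$
T'=T_W+c_1E_1+c_2E_2
$$
has degree zero on $\gamma_1$ and $\gamma_2$. Since $\rho(S^+)=1$ and $M$ is connected, $T'$ is numerically trivial on every fibre of $\psi$.

Choose $b>0$ with $bT'$ Cartier. By Step 2, $bT'$ is the divisor of a meromorphic function over an analytic neighbourhood of any point of $X_{\mathcal C}$. Pushing forward, $bT$ is analytically locally principal. Hence it is Cartier.

\emph{Step 4.} We have shown that $X_{\mathcal C}\to X$ is a small $\Q$-factorialisation. The points $p_i$ lie outside $S^+$, so their singularities survive on $Z'$ and on $X_3\times_ZZ'$. They have type $\frac1{k_i}(1,1,-2)$, where $k_i=L\cdot C_i$. Lemma \ref{l-torsion} gives
$$
t(X_{\mathcal C})\ \ge\ \tfrac12\max\{L\cdot C_1,\ L\cdot C_2\}.
$$
By Lemma \ref{l-K3} and rigidity, the right-hand side is unbounded as $\mathcal C$ varies. So the varieties $X_{\mathcal C}$ have infinitely many homeomorphism types.
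\end{proof}

\end{document}
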